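\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{hypoth}{Standing Hypotheses}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\NO}{\mathcal{NO}}
\DeclareMathOperator{\pth}{path}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\rng}{rng}

\begin{document}

\title[Iterated covariance algebras]{Iterated covariance algebras of arbitrary product systems}
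\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ and $Q$ be submonoids of groups, and let $\pi$ be a homomorphism of these groups with $\pi(S)\subseteq Q$. We prove that the reduced covariance algebra of any product system over $S$ is the reduced covariance algebra of a product system over $Q$. No faithfulness, compactness, alignment or amenability is assumed. For compactly aligned systems over a semidirect product $P\rtimes Q$ of quasi-lattice orders we determine the new coefficient algebra. We then show that Fletcher's iteration theorem for full Cuntz--Nica--Pimsner algebras holds for all faithful systems over all such products if and only if the Wiener--Hopf algebra of $P$ is nuclear. We also answer his question about local convexity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fowler's product systems of Hilbert bimodules \cite{fowler} bring the algebras of Pimsner \cite{pimsner} and the Wiener--Hopf algebras of Nica \cite{nica} into one framework. A compactly aligned product system $Z$ over a quasi-lattice ordered group has a Nica--Toeplitz algebra $\NT_Z$. Sims and Yeend \cite{SY} singled out a quotient $\NO_Z$, the Cuntz--Nica--Pimsner algebra, which recovers Katsura's algebra \cite{katsura} over $\N$ and obeys a gauge-invariant uniqueness theorem \cite{CLSV}. Sehnem \cite{sehnem1} extended this construction to product systems over all submonoids of groups. Her covariance algebra, which we write as $\cO_Z$, has a reduced version $\cO_Z^r$, and this is the $C^*$-envelope of the tensor algebra of $Z$ \cite{sehnem2}.

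A crossed product by a semidirect product of groups can be formed in two stages. Building on work of Deaconu over $\N^2$ \cite{deaconu}, Fletcher \cite{fletcher} proved an analogue for product systems. He considered a compactly aligned system $Z$, with coefficient algebra $A$, over a semidirect product $(G\rtimes_\alpha H,P\rtimes_\alpha Q)$ of quasi-lattice ordered groups with $\alpha_H(P)\subseteq P$, and the restriction $X$ of $Z$ to $P$. His main theorem \cite[Theorem~5.20]{fletcher} gives a product system $Y$ over $Q$, with coefficient algebra $\NO_X$, such that $\NO_Z\cong\NO_Y$. It has four hypotheses: $A$ acts faithfully on all fibres, $A$ acts compactly on the fibres over $Q$, the semigroup $Q$ is directed, and $G$ is amenable. Fletcher left open whether these are needed. He also showed that without faithfulness there may be no canonical map $\NO_X\to\NO_Z$, and asked for a notion of local convexity that would provide one.

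For finitely aligned locally convex higher-rank graphs, the iteration theorem is proved in \cite{fletchergraphs}. For systems over $\N^n$ with faithful and compact left actions, a different proof was recently given by Deaconu, Ery\"uzl\"u Paulovicks, Kaliszewski and Quigg \cite{DEKQ}. The case in which $P$ is a group and the product is direct is closely related to the isomorphism problem of Hao and Ng \cite{haong}. That problem has a positive answer for reduced crossed products \cite{KP,DT1,paraskevas}, and Dor-On and Thompson have shown that it has a negative answer for full ones \cite{DT2}.

In this article we prove an iteration theorem with no hypotheses on the product system, and we determine exactly what remains of Fletcher's hypotheses in his setting.

Section~\ref{sec:prelim} collects background. We work with the concrete product systems of Kakariadis and Paraskevas \cite{KP}, which include those of \cite{fletcher} even when the left actions are degenerate. We give short proofs, in this generality, of the facts that we need from Sehnem's theory.

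In Section~\ref{sec:iterate} we take submonoids $S\subseteq K$ and $Q\subseteq H$ of groups, a homomorphism $\pi:K\to H$ with $\pi(S)\subseteq Q$, and any product system $Z$ over $S$. Inside $\cO^r_Z$, the system $Z$ generates a product system $Y$ over $Q$. Our main result (Theorem~\ref{thm:main}) is that $\cO^r_Y\cong\cO^r_Z$. The full algebras are also isomorphic when $\ker\pi$ is amenable (Theorem~\ref{thm:full}).

In Section~\ref{sec:coeff} we identify the coefficient algebra of $Y$ for compactly aligned systems. Theorem~\ref{thm:coeff} describes it in terms of $X$ and gives a necessary and sufficient condition for it to be $\cO^r_X$. In Fletcher's setting it is enough that $A$ act faithfully on the fibres of $X$. Over $\N^n$ we define local convexity and prove that it is sufficient, and that it is necessary when the left actions are compact (Theorem~\ref{thm:convex}).

Section~\ref{sec:amen} returns to full algebras. Theorem~\ref{thm:sharp} shows that the compactness and directedness hypotheses can be deleted from Fletcher's theorem, and that amenability of $G$ can be weakened to nuclearity of the Wiener--Hopf algebra $C^*_\lambda(P)$. It also shows that no weaker condition on $(G,P)$ will do. In contrast, his theorem for Nica--Toeplitz algebras needs no condition on $(G,P)$ at all (Proposition~\ref{prop:toeplitz}).

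\section{Preliminaries}\label{sec:prelim}

All groups are discrete. Square brackets denote closed linear spans, and $\otimes$ is the minimal tensor product.

\subsection{Fell bundles}

Let $\cB=(\cB^k)_{k\in K}$ be a Fell bundle over a group $K$. The following facts are in \cite[Chapters~16--21]{exel}.
\begin{enumerate}[label=(B\arabic*)]
\item The full algebra $C^*(\cB)$ is universal for representations of $\cB$. The reduced algebra $C^*_r(\cB)$ is the unique $C^*$-completion of $\bigoplus_k\cB^k$ with a faithful conditional expectation $E$ onto $\cB^e$ that vanishes on the other fibres. The two coincide if $K$ is amenable.
\item If $G\leq K$, then there is a conditional expectation of $C^*_r(\cB)$ onto $[\cB^g:g\in G]$ that vanishes on the other fibres, and the canonical map $C^*(\cB|_G)\to C^*(\cB)$ is injective.
\item An ideal $J\subseteq\cB^e$ is \emph{invariant} if $(\cB^k)^*J\cB^k\subseteq J$ for all $k$. In that case there is a quotient bundle, in which the class of $x\in\cB^k$ has norm $\|x^*x+J\|^{1/2}$.
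\end{enumerate}

\begin{lem}\label{lem:spatial}
Let $\cB$ be a Fell bundle over a subgroup $G$ of $K$. Let $\rho$ be a representation of $\cB$ on a Hilbert module $\bigoplus_{k\in K}\mathcal E_k$ such that $\rho(\cB^g)\mathcal E_k\subseteq\mathcal E_{gk}$ for all $g$ and $k$. Then $\rho$ extends to $C^*_r(\cB)$.
\end{lem}
\begin{proof}
If $x\in C^*(\cB)$ vanishes in $C^*_r(\cB)$, then $E(x^*x)=0$. So for $\xi\in\mathcal E_k$ we have $\langle\rho(x)\xi,\rho(x)\xi\rangle=\langle\xi,\rho(E(x^*x))\xi\rangle=0$.
\end{proof}

\subsection{Product systems and words}

Let $S$ be a submonoid of a group $K$. Following \cite{KP}, a \emph{product system} over $S$ is a family $Z=(Z_s)_{s\in S}$ of closed subspaces of a $C^*$-algebra such that $A:=Z_e$ is a $C^*$-subalgebra and
\[
Z_sZ_t\subseteq Z_{st},\qquad Z_s^*Z_{st}\subseteq Z_t\qquad(s,t\in S).
\]
Each $Z_s$ is a Hilbert $A$-bimodule with $\langle z,z'\rangle=z^*z'$. We call $Z$ \emph{faithful} if every left action is injective. We call $Z$ a \emph{Fowler system} if $Z_{st}=[Z_sZ_t]$ whenever $s\neq e$. Up to isomorphism, Fowler systems are precisely the product systems of \cite{SY,fletcher}: an abstract system can be identified with its image under the Fock representation.

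The Fock module is $\cF_Z=\bigoplus_{s\in S}Z_s$. For $z\in Z_s$, let $\lambda(z)$ be the operator of left multiplication by $z$ on $\cF_Z$. Its adjoint is left multiplication by $z^*$ on $Z_t$ if $t\in sS$, and is zero on the other summands.

A \emph{letter} is a formal symbol $z$ or $z^*$, where $z\in Z_s$ for a specified $s$. Its degree is $s$ or $s^{-1}$ respectively. A \emph{word} is a nonempty string $w=l_n\cdots l_1$ of letters. We write $d(w)\in K$ for the product of their degrees, and put
\[
\pth(w)=\{d(l_i\cdots l_1):1\leq i\leq n\}.
\]
A \emph{polynomial} is a formal linear combination of words. Polynomials form a $*$-algebra, and any map from $Z$ into a $C^*$-algebra extends to it. For $\xi\in Z_t\subseteq\cF_Z$ we have
\begin{equation}\label{eq:word}
\lambda(w)\xi=\begin{cases}w\xi\in Z_{d(w)t}&\text{if }\pth(w)t\subseteq S,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $w\xi$ is the product in the ambient $C^*$-algebra.

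The spaces $\cT_Z^k=[\lambda(w):d(w)=k]$ form a Fell bundle over $K$, the \emph{Fock bundle}. Compression to the diagonal is a faithful expectation on $\cT_Z:=C^*(\lambda(Z))$, so $\cT_Z$ is the reduced algebra of this bundle. For the system with all fibres equal to $\C$, it is the algebra $C^*_\lambda(S)$ generated by the left translations $v_s$ on $\ell^2(S)$.

\subsection{Covariance algebras}

For a finite set $F\subseteq K$ and $s\in S$, let $Z_s^F$ be the set of $\xi\in Z_s$ such that
\[
\xi Z_t=\{0\}\quad\text{whenever $t\in S$, $g\in F$, $gs\notin S$ and $gst\in S$.}
\]
This is a closed submodule of $Z_s$, and it decreases as $F$ grows. By \eqref{eq:word}, $\cT^k_Z$ maps $Z_s^F$ into $Z_{ks}^{Fk^{-1}}$, read as $\{0\}$ if $ks\notin S$. Therefore
\[
\|b\|_F:=\sup_{s\in S}\big\|b|_{Z_s^F}\big\|
\]
is a $C^*$-seminorm on $\cT_Z^e$, and $\|x^*bx'\|_F\leq\|x\|\|x'\|\|b\|_{Fk^{-1}}$ for $x,x'\in\cT_Z^k$. It follows that
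\[
J_Z:=\{b\in\cT^e_Z:\inf\nolimits_F\|b\|_F=0\}
\]
is an invariant ideal. Let $\cB_Z$ be the quotient of the Fock bundle by $J_Z$, and define
\[
\cO_Z=C^*(\cB_Z),\qquad\cO_Z^r=C^*_r(\cB_Z).
\]
We write $j(z)$, or $j_Z(z)$, for the class of $\lambda(z)$. For nondegenerate Fowler systems, $\bigoplus_sZ_s^F$ is Sehnem's module $\mathcal E_{F^{-1}}$, so $\cO_Z$ is her covariance algebra \cite[Section~3]{sehnem1}. The next lemma is essentially hers as well.

\begin{lem}\label{lem:basic}
Let $F\subseteq K$ be finite.
\begin{enumerate}[label=\upshape(\roman*)]
\item We have $\|\lambda(a)\|_F=\|a\|$ for $a\in A$. In particular, $j$ is isometric on $A$.
\item If $\pth(w)\subseteq F$ and $\xi\in Z^F_s$, then $\lambda(w)\lambda(\xi)=\lambda(\lambda(w)\xi)$.
\item Let $N\subseteq\cT^e_Z$ be a subspace with $\operatorname{dist}(\lambda(a),N)=\|a\|$ for all $a\in A$. If $b\in\cT^e_Z$ and $\lambda(Z_s)^*b\lambda(Z_s)\subseteq N$ for all $s\in S$, then $b\in J_Z$.
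\end{enumerate}
In particular, $J_Z$ contains every invariant ideal that meets $\lambda(A)$ trivially.
\end{lem}
\begin{proof}
(i) It is enough to show that $\|\lambda(a)\|_F\neq0$ for $a=a^*\neq0$. Among the $s$ with $aZ_s\neq\{0\}$, choose one for which $\{g\in F:gs\in S\}$ is as large as possible. If $gs\notin S$ and $gst\in S$ for some $g\in F$ and $t\in S$, then the corresponding set for $st$ is strictly larger, so $aZ_sZ_t\subseteq aZ_{st}=\{0\}$. Hence $aZ_s\subseteq Z_s^F$, and $a$ is nonzero on $aZ_s$.

(ii) Apply both sides to $\eta\in Z_t$. If $\pth(w)s\subseteq S$, both give $w\xi\eta$. Otherwise the right side is zero. So is the left side, because either $\pth(w)st\not\subseteq S$, or $\xi\eta=0$ by the definition of $Z^F_s$.

(iii) Given $\epsilon>0$, choose a polynomial $f$, all of whose words have degree $e$, with $\|b-\lambda(f)\|<\epsilon$. Let $F$ contain the paths of these words. For $\xi\in Z_s^F$ and $\eta\in Z_s$ of norm at most $1$, part (ii) gives $\lambda(\eta)^*\lambda(f)\lambda(\xi)=\lambda(\langle\eta,\lambda(f)\xi\rangle)$. This is within $\epsilon$ of $N$, so $\|\langle\eta,\lambda(f)\xi\rangle\|\leq\epsilon$. Thus $\|\lambda(f)\|_F\leq\epsilon$ and $\|b\|_F\leq2\epsilon$.
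\end{proof}

\subsection{Quasi-lattice orders and Cuntz--Nica--Pimsner algebras}

The pair $(K,S)$ is \emph{quasi-lattice ordered} if $S\cap S^{-1}=\{e\}$ and each nonempty set $kS\cap S$, $k\in K$, has the form $tS$. We write $s\leq t$ if $t\in sS$. We define $s\vee t$ by $sS\cap tS=(s\vee t)S$, with $s\vee t=\infty$ if the intersection is empty.

Let $Z$ be a Fowler system over $S$. For $e\neq s\leq t$, let $\iota_s^t$ be the map $T\mapsto T\otimes1$ from operators on $Z_s$ to operators on $Z_t$. Let $\iota_e^t$ be the left action of $A=\cK(Z_e)$. The system is \emph{compactly aligned} if $\iota_s^{s\vee t}(T)\iota_t^{s\vee t}(T')$ is compact for all compact $T$ and $T'$ when $s\vee t<\infty$. We refer to \cite[Section~2]{fletcher} for Nica covariance, Cuntz--Pimsner covariance, and the universal algebras $\NT_Z$ and $\NO_Z$. Both covariance conditions are linear relations among the elements $\psi^{(s)}(T)$ and their products, where $T\in\cK(Z_s)$ and $\psi^{(s)}(\Theta_{z,z'})=\psi(z)\psi(z')^*$. These elements span a dense subspace of the \emph{core}, the part of degree $e$. The Fock representation is Nica covariant, and every Nica covariant $\psi$ satisfies
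\begin{equation}\label{eq:wick}
\psi(Z_s)^*\psi(Z_t)\subseteq\big[\psi(Z_{s^{-1}(s\vee t)})\psi(Z_{t^{-1}(s\vee t)})^*\big],
\end{equation}
where the right side is $\{0\}$ if $s\vee t=\infty$.

The following comparison is known (compare \cite[Section~4]{sehnem1} and \cite{KP}). We include a proof that allows degenerate left actions.

\begin{prop}\label{prop:compare}
Let $Z$ be a compactly aligned Fowler system over a quasi-lattice ordered group $(K,S)$. Then $\NT_Z$ is the full algebra of the Fock bundle. If $Z$ is faithful or $S=\N^n$, then $\NO_Z=\cO_Z$.
\end{prop}
\begin{proof}
Let $i$ be the universal Nica covariant representation. The core of $\NT_Z$ is the closed union of the $C^*$-subalgebras $\sum_{s\in F}i^{(s)}(\cK(Z_s))$, where $F\subseteq S$ is finite and closed under existing joins \cite[Lemma~3.6]{CLSV}. If $s$ is minimal with $T_s\neq0$, then $\sum_t\lambda^{(t)}(T_t)$ restricts to $T_s$ on $Z_s$. So $\lambda$ is injective on these subalgebras. It is therefore isometric on the core, and hence in each degree. Thus Nica covariant representations are the same as representations of the Fock bundle.

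Now suppose that $Z$ is faithful or $S=\N^n$. Then $A$ embeds in $\NO_Z$ \cite[Lemma~3.15 and Theorem~4.1]{SY}. Moreover, a representation of $\NO_Z$ that is injective on $A$ is injective on the core \cite[Theorem~3.8]{CLSV}. Let $N$ be the kernel of $\cT^e_Z\to\NO_Z$. The first fact and Lemma~\ref{lem:basic} give $N\subseteq J_Z$. So $j$ is Cuntz--Nica--Pimsner covariant, and the second fact gives $N=J_Z$. Since the relations defining $\NO_Z$ lie in the core, $\NO_Z=C^*(\cB_Z)$.
\end{proof}

For $S=\N$, it follows from \cite[Proposition~5.3]{SY} that $\cO_Z$ is Katsura's algebra $\cO_{Z_1}$. This is universal for representations $\psi$ such that $\psi(a)=\psi^{(1)}(\iota_0^1(a))$ for all $a\in(\ker\iota_0^1)^\perp$ that act compactly on $Z_1$.

\section{Iterating the covariance construction}\label{sec:iterate}

The argument has three steps.
\begin{enumerate}
\item[(1)] In Proposition~\ref{prop:Y} we construct a product system $Y$ over $Q$ inside $\cO^r_Z$.
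\item[(2)] In Lemma~\ref{lem:norm} we show that norms in $\cO^r_Z$ can be tested on certain vectors in the fibres of $Y$.
\item[(3)] In Theorem~\ref{thm:main} we apply this test twice: first to obtain a homomorphism, and then to see that it is isometric.
\end{enumerate}

\begin{hypoth}
From now on $S\subseteq K$ and $Q\subseteq H$ are submonoids of groups, and $\pi:K\to H$ is a homomorphism with $\pi(S)\subseteq Q$. We put $G=\ker\pi$ and $P=S\cap G$. We fix a product system $Z$ over $S$ with coefficient algebra $A$.
\end{hypoth}

\subsection{Constructing the product system}

The \emph{height} of a word $w$ is $\pi(d(w))$. A polynomial has height $h$ if all of its words do. We say that $w$ is \emph{admissible at $q\in Q$} if $\pi(\pth(w))q\subseteq Q$, and \emph{admissible} if it is admissible at $e$. For $h\in H$ and $q\in Q$ define subspaces of $\cO^r_Z$ by
\begin{align*}
D_h&=[j(w):w\text{ has height }h],\\
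Y_q&=[j(w):w\text{ is admissible and has height }q].
\end{align*}
We write $B=Y_e$. Note that $j(Z_s)\subseteq Y_{\pi(s)}$.

\begin{prop}\label{prop:Y}
The family $Y=(Y_q)_{q\in Q}$ is a product system over $Q$ with coefficient algebra $B$. It is the smallest product system in $\cO^r_Z$ with $j(Z_s)\subseteq Y_{\pi(s)}$ for all $s$. Let $\lambda_Y$ be its Fock representation, and put $\theta(z)=\lambda_Y(j(z))$. Then for every word $w$ and $y\in Y_q$,
\begin{equation}\label{eq:theta}
\theta(w)y=\begin{cases}j(w)y&\text{if $w$ is admissible at $q$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $\theta(w)=\lambda_Y(j(w))$ for admissible $w$, and $\cT_Y^h=[\theta(w):w\text{ has height }h]$.
\end{prop}
\begin{proof}
For any words $w$ and $w'$ we have
\[
\pth(ww')=\pth(w')\cup\pth(w)d(w'),\qquad\pth(w^*)d(w)\subseteq\pth(w)\cup\{e\}.
\]
Let $w$ be admissible of height $q$. Then $w$ is admissible at every $r\in Q$, and $w^*$ is admissible at $qr$. Hence $Y_qY_r\subseteq Y_{qr}$, $Y_q^*Y_{qr}\subseteq Y_r$ and $B^*=B$. Minimality follows by induction on the length of an admissible word.

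Equation \eqref{eq:theta} is \eqref{eq:word} for $Y$. An admissible word is admissible everywhere, so it satisfies $\theta(w)=\lambda_Y(j(w))$. The description of $\cT^h_Y$ follows.
\end{proof}

\subsection{Isomorphisms of covariance algebras}

The next lemma is the main step. The device of applying an expectation to an inequality between inner products is taken from \cite[Proposition~3.1]{sehnem2}.

\begin{lem}\label{lem:norm}
Let $f$ be a polynomial of height $e$, and let $c\geq0$. Suppose that
\begin{equation}\label{eq:test}
y^*j(f)^*j(f)y\leq c^2y^*y
\end{equation}
for every $q\in Q$ and every $y\in Y_q$ such that $j(f)y=\theta(f)y$. Then $\|j(f)\|\leq c$.
\end{lem}
\begin{proof}
Put $T=c^2-j(f)^*j(f)$, in the unitisation of $D_e$. We claim that $E(j(x)^*Tj(x))\geq0$ for each polynomial $x$ of height $e$. This is enough. Indeed, the negative part $T_-$ lies in $D_e$, and approximating $T_-^{1/2}$ by elements $j(x)$ gives $E(T_-^2)\leq0$. Since $E$ is faithful, $T\geq0$.

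Fix $x$, and let $m$ be the sum of the terms of degree $e$ in $c^2x^*x-x^*f^*fx$. Then $E(j(x)^*Tj(x))=\lambda(m)+J_Z$. Let $F$ be a finite set containing $\pth(w')$ and $\pth(ww')$ for all words $w$ of $f$ and $w'$ of $x$. We will show that
\begin{equation}\label{eq:pos}
\langle\xi,\lambda(m)\xi\rangle\geq0\qquad\text{for all $s\in S$ and $\xi\in Z_s^F$.}
\end{equation}
Then $\|\lambda(m)_-\|_F=0$, which proves the claim.

Put $q=\pi(s)$, $\eta=\lambda(x)\xi$ and $\zeta=\lambda(f)\eta$. The vectors $\eta,\zeta\in\cF_Z$ are supported on finitely many $Z_t$, all with $\pi(t)=q$. Extend $j$ linearly to such vectors, and let $y=j(\eta)\in Y_q$. Lemma~\ref{lem:basic}(ii) gives $y=j(x)j(\xi)$, and also
\[
j(w)y=j(wx)j(\xi)=j(\lambda(w)\eta)
\]
for each word $w$ of $f$. If $w$ is not admissible at $q$, then $\pth(w)t\not\subseteq S$ whenever $\pi(t)=q$. In that case $\lambda(w)\eta=0$, and so $j(w)y=0$. By \eqref{eq:theta} we conclude that $\theta(f)y=j(f)y=j(\zeta)$.

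Thus \eqref{eq:test} applies to $y$, and it reads $j(\zeta)^*j(\zeta)\leq c^2j(\eta)^*j(\eta)$. Applying $E$ gives $j(\langle\zeta,\zeta\rangle)\leq c^2j(\langle\eta,\eta\rangle)$. Since $j$ is injective on $A$, we have $c^2\langle\eta,\eta\rangle-\langle\zeta,\zeta\rangle\geq0$. This element equals $\langle\xi,\lambda(m)\xi\rangle$, because words of degree other than $e$ map $Z_s$ into its orthogonal complement. So \eqref{eq:pos} holds.
\end{proof}

\begin{thm}\label{thm:main}
There is an isomorphism $\cO^r_Y\to\cO^r_Z$ that sends $j_Y(y)$ to $y$ for all $q\in Q$ and $y\in Y_q$. It maps $\cB_Y^h$ onto $D_h$ for each $h\in H$.
\end{thm}
\begin{proof}
Let $f$ be a polynomial of height $e$. If $y\in Y_q$ and $j(f)y=\theta(f)y$, then \eqref{eq:test} holds with $c=\|\theta(f)\|$. So $\|j(f)\|\leq\|\theta(f)\|$ by Lemma~\ref{lem:norm}. Hence there is a surjective homomorphism $\Psi:\cT^e_Y\to D_e$ with $\Psi(\theta(f))=j(f)$. By Proposition~\ref{prop:Y}, linearity and continuity,
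\[
\Psi(\lambda_Y(b))=b,\qquad\Psi\big(\lambda_Y(y)^*x\lambda_Y(y')\big)=y^*\Psi(x)y'
\]
for $b\in B$, $x\in\cT_Y^e$ and $y,y'\in Y_q$. Lemma~\ref{lem:basic}(iii), applied to $Y$ with $N=\ker\Psi$, shows that $\ker\Psi\subseteq J_Y$. We obtain a homomorphism
\[
\Theta:D_e\to\cB_Y^e,\qquad\Theta(j(f))=\theta(f)+J_Y.
\]
It agrees with $j_Y$ on $B$, so it is injective there. It also satisfies $\Theta(y^*xy)=j_Y(y)^*\Theta(x)j_Y(y)$ for $x\in D_e$ and $y\in Y_q$.

Now put $c=\|\Theta(j(f))\|$, and again suppose that $y\in Y_q$ and $j(f)y=\theta(f)y$. Then $j(f)y\in Y_q$, so $b:=c^2y^*y-y^*j(f)^*j(f)y$ belongs to $B$. We have
\[
\Theta(b)=j_Y(y)^*\big(c^2-\Theta(j(f))^*\Theta(j(f))\big)j_Y(y)\geq0,
\]
and so $b\geq0$. Lemma~\ref{lem:norm} gives $\|j(f)\|\leq c$. Thus $\Theta$ is isometric.

If $f$ has height $h$, then $f^*f$ has height $e$. By the $C^*$-identity, $j(f)$ has the same norm as the class of $\theta(f)$ in $\cB^h_Y$. Therefore the Fell bundles $D=(D_h)_{h\in H}$ and $\cB_Y$ are isomorphic, with $y\in Y_q$ corresponding to $j_Y(y)$. The expectation of $\cO^r_Z$ onto $D_e$ given by (B2) vanishes on $D_h$ for $h\neq e$. It is faithful because $E$ factors through it. So $\cO^r_Z=C^*_r(D)$ by (B1).
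\end{proof}

\begin{thm}\label{thm:full}
Suppose that
\begin{equation}\label{eq:W}
\|x\|_{\cO_Z}=\|x\|_{\cO_Z^r}\qquad\text{for all }x\in\operatorname{span}\{\cB_Z^g:g\in G\}.
\end{equation}
Then $Y$ can be identified with the system defined by the same formula in $\cO_Z$, and its inclusion induces an isomorphism $\cO_Y\to\cO_Z$. Condition \eqref{eq:W} holds if $G$ is amenable.
\end{thm}
\begin{proof}
By \eqref{eq:W} and the $C^*$-identity, the quotient map $\cO_Z\to\cO^r_Z$ is isometric on the span of the words of any one height. So the bundle $D\cong\cB_Y$ sits inside $\cO_Z$, and we get a homomorphism $C^*(D)\to\cO_Z$. The inclusions $\cB^k_Z\subseteq D_{\pi(k)}$ represent $\cB_Z$ in $C^*(D)$, and they induce the inverse.

If $G$ is amenable, then $C^*(\cB_Z|_G)=C^*_r(\cB_Z|_G)=D_e$ by (B1). This gives \eqref{eq:W}.
\end{proof}

Our theorems do not assert that $Y$ is a Fowler system. The next result gives one case in which it is, and Proposition~\ref{prop:semi} gives another.

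\begin{cor}\label{cor:N}
Suppose that $Z$ is a Fowler system, that $(H,Q)=(\Z,\N)$, and that $S$ is generated by its elements $s$ with $\pi(s)\leq1$. Then $\cO^r_Z$ is isomorphic to Katsura's algebra $\cO_{Y_1}$ of the Hilbert $B$-bimodule $Y_1$.
\end{cor}
\begin{proof}
By factoring letters, we see that $Y_{m+n}$ is spanned by admissible words whose letters have height $0$ or $\pm1$. Suppose that $m,n\geq1$, and cut such a word $l_r\cdots l_1$ at the last $i$ for which $l_i\cdots l_1$ has height $n$. Both pieces are admissible, so $Y_{m+n}=[Y_mY_n]$. Thus $Y$ is a Fowler system, and $\cO^r_Z\cong\cO^r_Y=\cO_Y=\cO_{Y_1}$.
\end{proof}

\section{The coefficient algebra}\label{sec:coeff}

\begin{hypoth}
For the rest of the article we also assume that $(K,S)$ and $(H,Q)$ are quasi-lattice ordered, that $\pi(s\vee t)=\pi(s)\vee\pi(t)$ whenever $s\vee t<\infty$, and that $Z$ is a compactly aligned Fowler system. We write $X=(Z_p)_{p\in P}$.
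\end{hypoth}

If $g\in G$ and $gP\cap P\neq\emptyset$, then the generator of $gS\cap S$ lies below an element of $P$, and so lies in $P$. Hence $(G,P)$ is quasi-lattice ordered. Its joins agree with those of $S$, so $X$ is compactly aligned and $\lambda|_X$ is Nica covariant. By Proposition~\ref{prop:compare} we get maps $\cT^g_X\to\cT^g_Z$. They are isometric, since restriction to $\cF_X\subseteq\cF_Z$ inverts them. We regard them as inclusions.

\subsection{Identifying the coefficient algebra}

\begin{lem}\label{lem:span}
For $q\in Q$ we have $Y_q=[j(Z_s)j(X_p)^*:\pi(s)=q,\ p\in P]$. In particular, $B=C^*(j(X))$.
\end{lem}
\begin{proof}
Call the right side $Y'_q$. Clearly $Y'_q\subseteq Y_q$, and each admissible letter of height $q$ has its image in $Y_q'$. Also $j(Z_t)Y'_q\subseteq Y'_{\pi(t)q}$. Suppose that $\pi(t)\leq q=\pi(s)$ and $s\vee t<\infty$. Then $\pi(s\vee t)=q$, so $s^{-1}(s\vee t)\in P$. Hence \eqref{eq:wick} gives $j(Z_t)^*Y'_q\subseteq Y'_{\pi(t)^{-1}q}$ whenever $\pi(t)\leq q$. Now use induction on the length of an admissible word.
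\end{proof}

\begin{thm}\label{thm:coeff}
We have
\begin{equation}\label{eq:J}
J_Z\cap\cT^e_X=\{b\in\cT^e_X:\lambda(Z_s)^*b\lambda(Z_s)\subseteq J_X\text{ for all }s\in S\}\subseteq J_X,
\end{equation}
and $B$ is the reduced algebra of the quotient of the Fock bundle of $X$ by this ideal. The following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item the inclusion of $X$ in $Z$ induces a homomorphism $\cO_X\to\cO_Z$;
\item the inclusion of $X$ in $Z$ induces an isomorphism $\cO^r_X\to B$;
\item $J_X\subseteq J_Z$;
\item $\lambda(Z_s)^*J_X\lambda(Z_s)\subseteq J_X$ for all $s\in S$.
\end{enumerate}
\end{thm}
\begin{proof}
If $p\in P$ and $s\vee p<\infty$, then $s^{-1}(s\vee p)\in P$. So \eqref{eq:wick} shows that $\lambda(Z_s)^*\cT^e_X\lambda(Z_s)\subseteq\cT^e_X$. The ideal $N=J_Z\cap\cT^e_X$ therefore satisfies $\lambda(Z_s)^*N\lambda(Z_s)\subseteq N$ for all $s$. It meets $\lambda(A)$ trivially, so Lemma~\ref{lem:basic}(iii) for $X$ gives $N\subseteq J_X$. Hence $N$ is contained in the middle set in \eqref{eq:J}. The reverse inclusion is Lemma~\ref{lem:basic}(iii) for $Z$, applied to the subspace $J_X\subseteq\cT^e_Z$.

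The images of the spaces $\cT^g_X$ in $\cO^r_Z$ form the quotient of the Fock bundle of $X$ by $N$. They span a dense subspace of $B$, and $E$ restricts to a faithful expectation on $B$. So (B1) gives the description of $B$.

By \eqref{eq:J}, each of (iii) and (iv) says that $N=J_X$. In that case $\cB_X$ is a sub-bundle of $\cB_Z$, and (i) and (ii) follow. Conversely, each of (i) and (ii) implies that $J_X$ vanishes in $\cB^e_Z$.
\end{proof}

\subsection{Semidirect products}\label{sub:semi}

Let $(G,P)$ and $(H,Q)$ be quasi-lattice ordered, and let $\alpha$ be an action of $H$ on $G$ with $\alpha_H(P)\subseteq P$. Then $(K,S)=(G\rtimes_\alpha H,P\rtimes_\alpha Q)$ is quasi-lattice ordered with the product order \cite[Lemma~3.1]{fletcher}. So the projection $\pi$ onto $H$ satisfies our hypotheses. Write $V_q=Z_{(e,q)}$. For $b\in\cT^e_X$ we have
\begin{equation}\label{eq:amplify}
b|_{Z_{(p,q)}}=\iota_{(p,e)}^{(p,q)}\big(b|_{X_p}\big),
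\end{equation}
as one checks on the elements $\lambda^{(r)}(T)$ with $r\in P$. Part (i) of the next result shows that $Y$ is given by Fletcher's formula, and its proof follows his \cite[Section~4.1]{fletcher}.

\begin{prop}\label{prop:semi}
Let $S=P\rtimes_\alpha Q$ as above.
\begin{enumerate}[label=\upshape(\roman*)]
\item We have $Y_q=[j(V_q)B]$ for $q\neq e$, and $Y$ is a compactly aligned Fowler system.
\item If $X$ is faithful, then $B=\cO^r_X$.
\item If $Z$ is faithful, then so is $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) For $q\neq e$ we have $Z_{(p,q)}=[V_qX_{\alpha_q^{-1}(p)}]$, so the formula follows from Lemma~\ref{lem:span}. Since $V_{qr}=[V_qV_r]$, we get $Y_{qr}=[Y_qY_r]$. The compact operators on $Y_q$, and their images under the maps $\iota_q^{r}$, are given by left multiplication by elements of
\[
[Y_qY_q^*]=[j(Z_s)j(Z_t)^*:\pi(s)=\pi(t)=q].
\]
By \eqref{eq:wick}, $[Y_qY_q^*][Y_rY_r^*]\subseteq[Y_{q\vee r}Y_{q\vee r}^*]$ when $q\vee r<\infty$. So $Y$ is compactly aligned.

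(ii) Let $b\in\cT^e_X$, let $F\subseteq G$ be finite, and let $(p,q)\in S$. Suppose first that $gp\notin P$ and $gpt\in P$ for some $g\in F$ and $t\in P$. Then each $\xi\in Z^F_{(p,q)}$ annihilates $X_{\alpha_q^{-1}(t)}$, so $\xi^*\xi=0$ by faithfulness. If there are no such $g$ and $t$, then $X_p^F=X_p$. In both cases, by \eqref{eq:amplify}, the norm of $b$ on $Z^F_{(p,q)}$ is at most its norm on $X_p^F$. Hence $J_X\subseteq J_Z$, and Theorem~\ref{thm:coeff} applies.

(iii) Let $q\neq e$, and let $I\subseteq B=\cO^r_X$ be the kernel of the action on $Y_q$. Then $I\cap j(A)=\{0\}$, so $I\cap\cB^e_X=\{0\}$ by the last statement of Lemma~\ref{lem:basic}. If $b\in I$ and $z\in V_q$, then $j(z)^*E(b^*b)j(z)=E(j(z)^*b^*bj(z))=0$. So $E(b^*b)\in I\cap\cB^e_X$, and $b=0$.
\end{proof}

Thus for faithful $X$, Theorem~\ref{thm:main} is the reduced form of Fletcher's theorem, with no condition on $G$, on $Q$, or on the left actions on the fibres $V_q$.

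\subsection{Local convexity}

Let $S=\N^n$, with generators $e_1,\dots,e_n$. For $R\subseteq\{1,\dots,n\}$ put
\[
N_R=\{a\in A:aZ_{e_l}=\{0\}\text{ for all }l\in R\},
\]
and let $N_R^\perp$ be the annihilator of this ideal. We call $Z$ \emph{locally convex} if
\[
Z_{e_i}^*N_R^\perp Z_{e_i}\subseteq N_R^\perp\qquad\text{for all $R$ and all $i\notin R$.}
\]
Faithful systems are locally convex. For the system of a higher-rank graph, $N_R^\perp$ is spanned by the vertices that receive an edge with colour in $R$, and the condition reduces to local convexity in the sense of \cite{RSY}. Invariance of ideals in the complementary directions is also central to the work of Dor-On and Kakariadis on strongly compactly aligned systems \cite{DK}.

\begin{thm}\label{thm:convex}
Let $Z$ be a compactly aligned Fowler system over $\N^n$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Suppose that $Z$ is locally convex. Let $L\subseteq\{1,\dots,n\}$, and let $X$ be the restriction of $Z$ to $\N^L$. Then $\NO_X$ embeds canonically in $\NO_Z$, and $\NO_Z\cong\NO_Y$, where $Y$ is a system over $\N^{L^c}$ with coefficient algebra $\NO_X$. In particular, $\NO_Z$ is obtained from $A$ by applying Katsura's construction $n$ times.
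\item Suppose that $A$ acts compactly on every $Z_{e_i}$, and that a canonical homomorphism $\NO_X\to\NO_Z$ exists for every $L$. Then $Z$ is locally convex.
\end{enumerate}
\end{thm}
\begin{proof}
All groups here are abelian, so full and reduced algebras agree, and Proposition~\ref{prop:compare} lets us write $\cO$ for $\NO$.

(i) By Theorems~\ref{thm:main} and~\ref{thm:coeff}, the first assertion follows once we show that $J_X\subseteq J_Z$. The second then follows by induction, since restrictions of $Z$ are locally convex.

Let $0\leq b\in J_X$ and $\epsilon>0$, and put $b'=(b-\epsilon)_+$. For large $m$, the box $F=\{-m,\dots,m\}^L$ is such that $b'$ vanishes on every $X_p^F$. We show that $b'$ vanishes on $Z^F_{p+q}$ for all $p\in\N^L$ and $q\in\N^{L^c}$. Then $b'\in J_Z$, and letting $\epsilon\to0$ gives $b\in J_Z$.

Put $R=\{l\in L:p_l<m\}$. If $g\in F$ and $t\in\N^L$ satisfy $g+p\notin\N^L$ and $g+p+t\in\N^L$, then $t\geq e_l$ for some $l\in R$. So $X_pN_R\subseteq X_p^F$. On the other hand, taking $g=-(p_l+1)e_l$ and $t=e_l$ for $l\in R$ shows that $\xi^*\xi\in N_R$ for $\xi\in Z^F_{p+q}$. So $Z_{p+q}^F\subseteq[Z_{p+q}N_R]$.

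Let $T=b'|_{X_p}$. Suppose that $p\neq0$, and let $x'=Tx$ with $x\in X_p$. Then $x'N_R=\{0\}$, so $x'^*x'\in N_R^\perp$. Repeated use of local convexity gives $z^*x'^*x'z\in N_R^\perp$ for $z\in Z_q$, and hence $x'zN_R=\{0\}$. By \eqref{eq:amplify}, $b'$ vanishes on $[Z_{p+q}N_R]$. If $p=0$, then $T\in N_R^\perp\subseteq A$, and the same argument applies with $x'=T$.

(ii) Fix a nonempty set $R$, an index $i\notin R$, and $a\in N_R^\perp$. Take $L=R$. For $R'\subseteq R$ put $e_{R'}=\sum_{l\in R'}e_l$. Since $A$ acts compactly on every fibre, we may define
\[
b=\sum_{R'\subseteq R}(-1)^{|R'|}\lambda^{(e_{R'})}\big(\iota_0^{e_{R'}}(a)\big)\in\cT^e_X.
\]
On $Z_t$ this operator is multiplication by $a$ if $t_l=0$ for all $l\in R$, and is zero otherwise. For $F=\{-e_l:l\in R\}$ we have $X_0^F\subseteq N_R$, so $b\in J_X$. By Theorem~\ref{thm:coeff}, $\lambda(z)^*b\lambda(z')\in J_X$ for $z,z'\in Z_{e_i}$. This element acts on $X_0=A$ as multiplication by $z^*az'$. Since $N_R\subseteq X_0^{F'}$ for every finite $F'\subseteq\Z^R$, it follows that $z^*az'N_R=\{0\}$.
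\end{proof}

\subsection{Examples}

\begin{exam}
Consider the $2$-graph of \cite[Example~5.4]{fletcher}, for which there is no canonical map $\NO_X\to\NO_Z$. It has vertices $u,v,w$, an edge of degree $(1,0)$ from $u$ to $v$, and an edge $\mu$ of degree $(0,1)$ from $w$ to $v$. Here $\NO_Z=M_2\oplus M_2$ and $\NO_X=M_2\oplus\C$. The algebra $B$ is $M_2\oplus\C\,t_\mu t_\mu^*\oplus\C\,t_w$, and $Y_1=\C\,t_\mu$. Katsura's algebra of this bimodule is $M_2\oplus M_2$, as Corollary~\ref{cor:N} predicts.
\end{exam}

\begin{exam}
The pair $(\mathbb Q\rtimes\mathbb Q_+^\times,\N\rtimes\N^\times)$ is quasi-lattice ordered, and its projection onto $\N^\times$ preserves joins \cite{LR}. It is not covered by \cite{fletcher}, because $\mathbb Q_+^\times$ does not preserve $\N$. By Theorem~\ref{thm:full} and Lemma~\ref{lem:span}, the covariance algebra of any compactly aligned system over $\N\rtimes\N^\times$ is that of a system over $\N^\times$ whose coefficient algebra is generated by the fibres over $\N$.
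\end{exam}

\section{Full algebras and amenability}\label{sec:amen}

Let $Z$ be a faithful compactly aligned Fowler system over a semidirect product $P\rtimes_\alpha Q$ as in Subsection~\ref{sub:semi}. We say that $Z$ \emph{iterates} if the conclusion of \cite[Theorem~5.20]{fletcher} holds for it. That is:
\begin{itemize}
\item the canonical map $\NO_X\to\NO_Z$ is injective;
\item the spaces $Y_e=\NO_X$ and $Y_q=[j(V_q)\NO_X]$ in $\NO_Z$ form a faithful compactly aligned Fowler system $Y$; and
\item the inclusion of $Y$ induces an isomorphism $\NO_Y\to\NO_Z$.
\end{itemize}
Proposition~\ref{prop:nuclear} gives a sufficient condition for this, Proposition~\ref{prop:counter} shows that the condition is necessary, and Theorem~\ref{thm:sharp} combines the two. We use the standard permanence properties of nuclearity from \cite{BO}.

\subsection{Sufficiency of nuclearity}

That nuclearity of $C^*_\lambda(P)$ acts as an amenability condition is known from the work of Li \cite{li}; for a groupoid approach to product systems, see \cite{RRS}. Our proof adapts the classical argument with commuting left and right regular representations. It works under the hypotheses of Section~\ref{sec:coeff}, and does not need a semidirect product.

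\begin{prop}\label{prop:nuclear}
If $C^*_\lambda(P)$ is nuclear, then \eqref{eq:W} holds, and so $\cO_Y\cong\cO_Z$.
\end{prop}
\begin{proof}
We first show that $\cD=[v_sv_t^*:\pi(s)=\pi(t)]\subseteq C^*_\lambda(S)$ is nuclear. For $q\in Q$ let $\cD_q=[v_sv_t^*:\pi(s)=\pi(t)=q]$. By Proposition~\ref{prop:compare} and Lemma~\ref{lem:spatial}, $\cD_e$ is a quotient of $C^*_\lambda(P)$. The space $[v_sv_p^*:\pi(s)=q,\ p\in P]$ is a Hilbert $\cD_e$-module whose algebra of compact operators is $\cD_q$. So each $\cD_q$ is nuclear.

We have $\cD_q\cD_r\subseteq\cD_{q\vee r}$, read as $\{0\}$ if $q\vee r=\infty$. Let $F\subseteq Q$ be finite and closed under existing joins, and let $q$ be minimal in $F$. By induction on $|F|$, the sum $\sum_{r\in F}\cD_r$ is a nuclear $C^*$-algebra, since it is an extension of a quotient of $\cD_q$ by the ideal $\sum_{r\in F\setminus\{q\}}\cD_r$. These sums have dense union in $\cD$, so $\cD$ is nuclear.

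Now let $\rho$ be a faithful representation of $\cO_Z$ on a Hilbert space $\cH$. We abbreviate $\rho(j(z))$ to $\rho(z)$. For $k\in K$ define a projection $R_k$ as follows. If $kS\cap S$ is empty then $R_k=0$, and if it is $S$ then $R_k=1$. If it is $tS$ with $t\neq e$, then $R_k$ is the projection onto $[\rho(Z_t)\cH]$. By \eqref{eq:wick}, $R_kR_l=R_m$ when $kS\cap lS\cap S=mS\cap S$, and $R_kR_l=0$ when $kS\cap lS\cap S=\emptyset$.

We claim that
\begin{equation}\label{eq:cov}
\rho(x)R_k=R_{gk}\rho(x)\qquad(g,k\in K,\ x\in\cB^g_Z).
\end{equation}
By taking adjoints and products, it is enough to treat $x=j(z)$ with $z\in Z_s$. If $kS\cap S=\emptyset$, then $R_{sk}R_s=0$, and both sides vanish. If $kS\cap S=tS$, then $R_{sk}R_s=R_{st}$. The operator $\rho(z)$ maps $R_t\cH$ into $R_{st}\cH$, and its adjoint maps $R_{st}\cH$ into $R_t\cH$. So $R_{sk}\rho(z)=R_{st}\rho(z)=\rho(z)R_t$, as claimed.

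Let $\cH'=\bigoplus_{k\in K}R_k\cH\otimes\delta_k\subseteq\cH\otimes\ell^2(K)$. For $x\in\cB^g_Z$ and $s\in S$ define
\[
\rho'(x)(\xi\otimes\delta_k)=\rho(x)\xi\otimes\delta_{gk},\qquad u_s(\xi\otimes\delta_k)=\xi\otimes\delta_{ks^{-1}}.
\]
By \eqref{eq:cov}, $\rho'$ is a representation of $\cB_Z$ on $\cH'$. Since $R_k\leq R_{ks^{-1}}$, each $u_s$ is an isometry on $\cH'$, and $u_s^*(\xi\otimes\delta_k)=R_{ks}\xi\otimes\delta_{ks}$. We have $u_su_t=u_{st}$, and $u$ is Nica covariant because $ksS\cap ktS=k(sS\cap tS)$. Grade $\cH'$ by giving the summand at $k$ the degree $k^{-1}$. Then Proposition~\ref{prop:compare} and Lemma~\ref{lem:spatial} extend $u$ to a representation of $C^*_\lambda(S)$. Each $u_s$ commutes with the self-adjoint set $\rho'(\cB_Z)$, so the whole range of $u$ does.

Let $L$ be the left regular representation of $K$. For $g\in G$, let $v_g$ be the compression of $L_g$ to $\ell^2(S)$. If $gS\cap S=sS$, then $v_g=v_sv_t^*\in\cD$ with $t=g^{-1}s$. If $gS\cap S=\emptyset$, then $v_g=0$. For $x\in\cB^g_Z$, equation \eqref{eq:cov} gives $\rho(x)=R_g\rho(x)$. In both cases it follows that
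\[
u(v_g)\rho'(x)(\xi\otimes\delta_e)=\rho(x)\xi\otimes\delta_e\qquad(\xi\in\cH).
\]
Hence for a finite sum $x=\sum_{g\in G}x_g$ with $x_g\in\cB^g_Z$,
\begin{align*}
\|x\|_{\cO_Z}&\leq\Big\|\sum u(v_g)\rho'(x_g)\Big\|\leq\Big\|\sum v_g\otimes\rho'(x_g)\Big\|\\
&\leq\Big\|\sum L_g\otimes\rho'(x_g)\Big\|\leq\|x\|_{\cO^r_Z}.
\end{align*}
The second inequality uses nuclearity of $\cD$, the third is a compression, and the last is Lemma~\ref{lem:spatial}.
\end{proof}

\subsection{Necessity of nuclearity}

The counterexample below has no Cuntz--Pimsner relations, but its full coefficient algebra $B$ contains a nonzero element that acts compactly on $Y_1$. That passing to a full completion can create new covariance relations is the phenomenon behind the counterexample of Dor-On and Thompson for $\cO_\infty$ \cite[Theorem~4.1]{DT2}. The monoid in Step~1 is a combinatorial form of the exponential product systems of Arveson and Dinh (see \cite{dinh}).

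\begin{prop}\label{prop:counter}
Let $(G,P)$ be a quasi-lattice ordered group such that $C^*_\lambda(P)$ is not nuclear. Then there is a faithful compactly aligned Fowler system over $P\times\N$ that does not iterate.
\end{prop}
\begin{proof}
Note that $G$ is infinite, since otherwise $P=\{e\}$.

\emph{Step 1: a monoid.} Let $\Lambda$ be the set of pairs $\kappa=(f,p)$, where $p\in P$ and $f:P\setminus pP\to\N$ is finitely supported. Put $d(\kappa)=p$. The set $P\setminus prP$ is the disjoint union of $P\setminus pP$ and $p(P\setminus rP)$. So we can define $(f,p)(f',r)$, of degree $pr$, by combining $f$ with the translate of $f'$ by $p$. This makes $\Lambda$ a monoid, in which each element of degree $pr$ factors uniquely into elements of degrees $p$ and $r$. Since
\[
P\setminus(p\vee r)P=(P\setminus pP)\cup(P\setminus rP),
\]
two elements with a common right multiple have a least one, whose degree is the join of their degrees.

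Let $C^*_\lambda(\Lambda)$ be generated by the left translations $t_\kappa$ on $\ell^2(\Lambda)$. The isometries $t_{(0,p)}$ form a Nica covariant representation of $P$. By Proposition~\ref{prop:compare} and Lemma~\ref{lem:spatial}, they induce a homomorphism $C^*_\lambda(P)\to C^*_\lambda(\Lambda)$. Compression to the span of the basis vectors $\delta_{(0,p)}$ sends $t_\kappa t_{\kappa'}^*$ to $v_pv_r^*$ if $\kappa=(0,p)$ and $\kappa'=(0,r)$, and to $0$ otherwise. It is therefore a unital completely positive left inverse of this homomorphism, and so $C^*_\lambda(\Lambda)$ is not nuclear. Fix a unital $C^*$-algebra $C$ with $C^*_\lambda(\Lambda)\otimes_{\max}C\neq C^*_\lambda(\Lambda)\otimes C$.

\emph{Step 2: the product system.} Let $\Delta$ be the directed graph with vertex set $G\sqcup\{*\}$ and the following edges: one loop $\ell$ at $*$; an edge $\mu_g$ with source $g$ and range $*$ for each $g\in G$; and loops $\ell_{g,n}$ at $g$ for all $g\in G$ and $n\in\N$. The group $G$ acts on $\Delta$ by left translation, fixing $*$ and $\ell$. Every vertex is the range of infinitely many edges. We compose paths so that $\nu\nu'$ is defined when $\src(\nu)=\rng(\nu')$.

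Let $\Gamma$ be the set of pairs $(\nu,\kappa)$, where $\nu$ is a finite path in $\Delta$ and $\kappa\in\Lambda$. Make $\Gamma$ a category, with the same vertices as $\Delta$, by setting
\begin{gather*}
\rng(\nu,\kappa)=\rng(\nu),\qquad\src(\nu,\kappa)=d(\kappa)^{-1}\src(\nu),\\
(\nu,\kappa)(\nu',\kappa')=\big(\nu\,(d(\kappa)\nu'),\kappa\kappa'\big).
\end{gather*}
The degree map $d(\nu,\kappa)=(d(\kappa),|\nu|)\in S:=P\times\N$ has the unique factorisation property. One element of $\Gamma$ is an initial segment of another exactly when this holds in both coordinates. So two elements $\gamma,\gamma'$ with a common extension have a least one, $\gamma\beta=\gamma'\beta'$, of degree $d(\gamma)\vee d(\gamma')$. The left translations on $\ell^2(\Gamma)$ satisfy
\begin{equation}\label{eq:mce}
t_\gamma^*t_{\gamma'}=\begin{cases}t_\beta t_{\beta'}^*&\text{if $\gamma\beta=\gamma'\beta'$ is the least common extension,}\\0&\text{if there is no common extension.}\end{cases}
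\end{equation}
Put $Z_s=[t_\gamma\otimes c:d(\gamma)=s,\ c\in C]$. This is a Fowler system. It is faithful because each vertex is the range of elements of every degree. By \eqref{eq:mce} it is compactly aligned, and a representation is Nica covariant exactly when it preserves the relations \eqref{eq:mce}.

\emph{Step 3: $J_Z=\{0\}$.} Let $b$ be a finite sum of terms $\lambda(t_\beta\otimes c)\lambda(t_{\beta'}\otimes1)^*$ with $d(\beta)=d(\beta')$, and let $F\subseteq G\times\Z$ be finite. Such elements are dense in $\cT^e_Z$, so it is enough to show that $\|b\|_F=\|b\|$. The norm of $b$ is the supremum of $\|b\xi\|$ over unit vectors $\xi=\sum_it_{\gamma_i}\otimes c_i$, where the finitely many $\gamma_i$ have a common degree $s$ and a common source $\omega$. Fix such a vector. Choose $u=(p,n)\in S$ so that $\{g\in F:gsu\in S\}$ is as large as possible. Then $Z^F_{su}=Z_{su}$.

Let $\Sigma$ be the finite set of non-vertices $\sigma\in\Gamma$ such that, for some $i$ and some $\beta'$ occurring in $b$, the least common extension of $\gamma_i$ and $\beta'$ is $\gamma_i\sigma$. There is an element $\tau=(\nu,(f,p))$ of degree $u$ and range $\omega$ with no initial segment in $\Sigma$. Indeed, every non-vertex initial segment of $\tau$ records either the first edge of $\nu$ or the value $f(e)$, and there are infinitely many choices for each of these when it is present.

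With this choice, $\beta'$ is an initial segment of $\gamma_i\tau$ only if it is an initial segment of $\gamma_i$. Hence $b(\xi(t_\tau\otimes1))=(b\xi)(t_\tau\otimes1)$. Right multiplication by $t_\tau\otimes1$ maps $Z_s(t_\omega\otimes1)$ isometrically into $Z_{su}$. So $\|b\xi\|\leq\|b\|_F$, as required. By Proposition~\ref{prop:compare}, $\NO_Z=\NT_Z$.

\emph{Step 4: an element that acts compactly.} Write $T_\gamma=j(t_\gamma\otimes1)\in\NO_Z$, and identify a path $\nu$ with the pair whose second coordinate is the identity of $\Lambda$. Let $B=C^*(j(X))\subseteq\NO_Z$ and
\[
Y_1=[j(V_1)B]=[T_\nu B:\nu\text{ is an edge of }\Delta].
\]
The elements $t_{(*,\kappa)}\otimes c$ span a system $X^0$ over $P$ with coefficient algebra $C$, and $\cT_{X^0}=C^*_\lambda(\Lambda)\otimes C$. A faithful unital representation $\rho$ of $C^*_\lambda(\Lambda)\otimes_{\max}C$ gives a Nica covariant representation of $X^0$. By the choice of $C$, there is $b_0\in\NT_{X^0}$ that vanishes in $\cT_{X^0}$ but has $\rho(b_0)\neq0$. Let $b\in B$ be its image in $\NO_Z$.

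The projection $T_*$ is central in $B$, and $T_*B=C^*(j(X^0))$. By \eqref{eq:mce}, $T_\ell$ commutes with $T_*B$. So if $b'\in B$ annihilates $Y_1$, then $T_*b'=T_\ell^*T_*b'T_\ell=0$, and hence $bb'=0$. Thus $b$ is orthogonal to the kernel of the action of $B$ on $Y_1$.

For $d(\kappa)=p$ and $g\in G$ we have
\[
T_{(*,\kappa)}T_{\mu_g}=T_{\mu_{pg}}T_{(pg,\kappa)},\qquad T_{(*,\kappa)}^*T_{\mu_{pg}}=T_{\mu_g}T_{(pg,\kappa)}^*.
\]
So $\NT_{X^0}$ acts on the Hilbert module $\bigoplus_{g\in G}T_{\mu_g}\NO_Z$ in the way required by Lemma~\ref{lem:spatial}. This action therefore factors through $\cT_{X^0}$, and $bT_{\mu_g}=0$ for all $g$. Also $bT_{\ell_{g,n}}=0$, since $b=bT_*$, and $bT_\ell=T_\ell b$. It follows that $b$ acts on $Y_1$ as the rank one operator $\Theta_{T_\ell b,T_\ell}$.

\emph{Step 5: covariance fails.} Suppose that $Z$ iterates. Then the inclusion of $Y_1$ in $\NO_Z$ is covariant in Katsura's sense, so $b=T_\ell bT_\ell^*$ by Step~4.

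Let $W$ be the unilateral shift. Define
\[
\psi(t_{(\ell^n,\kappa)}\otimes c)=\rho(t_\kappa\otimes c)\otimes W^n,\qquad\psi(t_\gamma\otimes c)=0\quad\text{if }\src(\gamma)\in G.
\]
The elements of $\Gamma$ with source $*$ are exactly those of the form $(\ell^n,\kappa)$. They form a copy of $\N\times\Lambda$, which is closed under taking factors and least common extensions. So $\psi$ is a representation of $Z$ that preserves \eqref{eq:mce}. By Step~3 it extends to $\NO_Z$. But
\[
\psi(b-T_\ell bT_\ell^*)=\rho(b_0)\otimes(1-WW^*)\neq0,
\]
which is a contradiction.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $(G,P)$ be a quasi-lattice ordered group. The following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $C^*_\lambda(P)$ is nuclear;
\item for every quasi-lattice ordered group $(H,Q)$ and every action $\alpha$ of $H$ on $G$ with $\alpha_H(P)\subseteq P$, every faithful compactly aligned Fowler system over $P\rtimes_\alpha Q$ iterates;
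\item every faithful compactly aligned Fowler system over $P\times\N$ iterates.
\end{enumerate}
These conditions hold if $G$ is amenable.
\end{thm}
\begin{proof}
Assume (i), or assume that $G$ is amenable, and let $Z$ be as in (ii). By Proposition~\ref{prop:nuclear} or Theorem~\ref{thm:full}, condition \eqref{eq:W} holds for $Z$. It also holds for $X$ with $H$ trivial, so $\cO_X=\cO^r_X$. By Proposition~\ref{prop:semi}, $Y$ is a faithful compactly aligned Fowler system with coefficient algebra $\cO_X$. Theorem~\ref{thm:full} places $Y$ inside $\cO_Z$ and gives $\cO_Y\cong\cO_Z$. Proposition~\ref{prop:compare}, applied to $X$, $Y$ and $Z$, now shows that $Z$ iterates.

Clearly (ii) implies (iii), and (iii) implies (i) by Proposition~\ref{prop:counter}.
\end{proof}

\begin{rem}
Condition (i) is strictly weaker than amenability of $G$. For the free monoid in a free group of finite rank, $C^*_\lambda(P)$ is a Toeplitz--Cuntz algebra, which is nuclear. On the other hand, if $P$ is directed and generates $G$, then $C^*_r(G)$ is a quotient of $C^*_\lambda(P)$, so (i) is equivalent to amenability of $G$. For example, (iii) fails for the positive braid monoid on three strands.
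\end{rem}

\subsection{Nica--Toeplitz algebras}

Fletcher's isomorphism for Nica--Toeplitz algebras \cite[Theorem~4.17]{fletcher} is also stated for amenable $G$. His proof uses that hypothesis only to show that $\NT_X\to\NT_Z$ is injective. By our last result, that theorem holds for every $G$.

\begin{prop}\label{prop:toeplitz}
Under the hypotheses of Section~\ref{sec:coeff}, the canonical homomorphism $\NT_X\to\NT_Z$ is injective.
\end{prop}
\begin{proof}
For $g\in G$, the space $\cT^g_Z$ is densely spanned by the operators $\lambda(z)\lambda(z')^*$ with $z\in Z_s$, $z'\in Z_t$ and $st^{-1}=g$. Such an operator leaves $\cF_X$ invariant, and it vanishes there unless $s,t\in P$. So restriction to $\cF_X$ is a morphism of Fell bundles from $(\cT^g_Z)_{g\in G}$ to $(\cT^g_X)_{g\in G}$, and it is a left inverse of the inclusion. By Proposition~\ref{prop:compare}, $\NT_X$ embeds in the full algebra of $(\cT^g_Z)_{g\in G}$. That algebra embeds in $\NT_Z$ by (B2).
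\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{CLSV} T.~M. Carlsen, N.~S. Larsen, A.~Sims and S.~T. Vittadello, \emph{Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems}, Proc. Lond. Math. Soc. 103 (2011), 563--600.

\bibitem{deaconu} V.~Deaconu, \emph{Iterating the Pimsner construction}, New York J. Math. 13 (2007), 199--213.

\bibitem{DEKQ} V.~Deaconu, M.~Ery\"uzl\"u Paulovicks, S.~Kaliszewski and J.~Quigg, \emph{$k$-graph algebras are iterated Cuntz--Pimsner algebras --- from the bottom up}, arXiv:2603.20923.

\bibitem{dinh} H.~T. Dinh, \emph{Discrete product systems and their $C^*$-algebras}, J. Funct. Anal. 102 (1991), 1--34.

\bibitem{DK} A.~Dor-On and E.~T.~A. Kakariadis, \emph{Operator algebras for higher rank analysis and their application to factorial languages}, J. Anal. Math. 143 (2021), 555--613.

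\bibitem{DT1} A.~Dor-On and I.~Thompson, \emph{The Hao--Ng isomorphism theorem for reduced crossed products}, preprint, 2025.

\bibitem{DT2} A.~Dor-On and I.~Thompson, \emph{Obstructions to the full Hao--Ng isomorphism}, arXiv:2608.31050.

\bibitem{exel} R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

\bibitem{fletcher} J.~Fletcher, \emph{Iterating the Cuntz--Nica--Pimsner construction for compactly aligned product systems}, New York J. Math. 24 (2018), 739--814; arXiv:1706.08626.

\bibitem{fletchergraphs} J.~Fletcher, \emph{Higher-rank graph algebras are iterated Cuntz--Pimsner algebras}, arXiv:1711.01698.

\bibitem{fowler} N.~J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. 204 (2002), 335--375.

\bibitem{haong} G.~Hao and C.-K. Ng, \emph{Crossed products of $C^*$-correspondences by amenable group actions}, J. Math. Anal. Appl. 345 (2008), 702--707.

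\bibitem{KP} E.~T.~A. Kakariadis and I.~A. Paraskevas, \emph{On Fock covariance for product systems and the reduced Hao--Ng isomorphism problem by discrete actions}, arXiv:2403.19764.

\bibitem{katsura} T.~Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. 217 (2004), 366--401.

\bibitem{LR} M.~Laca and I.~Raeburn, \emph{Phase transition on the Toeplitz algebra of the affine semigroup over the natural numbers}, Adv. Math. 225 (2010), 643--688.

\bibitem{li} X.~Li, \emph{Nuclearity of semigroup $C^*$-algebras and the connection to amenability}, Adv. Math. 244 (2013), 626--662.

\bibitem{nica} A.~Nica, \emph{$C^*$-algebras generated by isometries and Wiener--Hopf operators}, J. Operator Theory 27 (1992), 17--52.

\bibitem{paraskevas} I.~A. Paraskevas, \emph{The reduced Hao--Ng isomorphism problem for product systems}, arXiv:2607.17824.

\bibitem{pimsner} M.~V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. 12 (1997), 189--212.

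\bibitem{RSY} I.~Raeburn, A.~Sims and T.~Yeend, \emph{Higher-rank graphs and their $C^*$-algebras}, Proc. Edinb. Math. Soc. 46 (2003), 99--115.

\bibitem{RRS} A.~Rennie, D.~Robertson and A.~Sims, \emph{Groupoid Fell bundles for product systems over quasi-lattice ordered groups}, Math. Proc. Cambridge Philos. Soc. 163 (2017), 561--580.

\bibitem{sehnem1} C.~F. Sehnem, \emph{On $C^*$-algebras associated to product systems}, J. Funct. Anal. 277 (2019), 558--593.

\bibitem{sehnem2} C.~F. Sehnem, \emph{$C^*$-envelopes of tensor algebras of product systems}, J. Funct. Anal. 283 (2022); arXiv:2110.08734.

\bibitem{SY} A.~Sims and T.~Yeend, \emph{$C^*$-algebras associated to product systems of Hilbert bimodules}, J. Operator Theory 64 (2010), 349--376.

\end{thebibliography}

\end{document}
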